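\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{key}{Keywords}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cR{\mathcal{R}}
\def\cX{\mathcal{X}}
\def\one{\mathbf{1}}
\def\ep{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sign}{sign}

\title[Competing systems with many components]{Symmetry of ground states for competing systems with many components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study gradient systems
$$
-\Delta u_i+V_i(x)u_i=P_{u_i}(u),\qquad i=1,\dots,k,
$$
with radial data in $\R^N$. By a theorem of Mari\c{s}, ground states are radially symmetric with respect to a $k$-dimensional subspace. Tavares and Weth improved this for two competing components and asked whether an improvement is possible for $k\ge3$. We show that $k$ can be replaced by $k-1$ in three situations: for homogeneous systems in a ball, for arbitrary local interactions with prescribed masses in a harmonic trap, and for weak competition with arbitrary radial potentials and $N\ge k$. The first two results allow any coupling strength. They hold for ground states if $N\ge k+2$, and for local minimizers if $N\ge k+3$. For prescribed masses we determine the whole symmetry group, which is the stabilizer of the centres of mass of the components. In the trap, the dimension $k-1$ is optimal.
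\end{abstract}

\maketitle

\begin{key}
Competitive systems, ground states, partial symmetry, optimal partitions, conformal vector fields.
\end{key}

\section{Introduction}

Let $\Omega\subset\R^N$ be a ball or an annulus centred at the origin, and let $V_1,\dots,V_k\in L^\infty(\Omega)$ be radial. We are interested in the shape of ground states of
\begin{equation}\label{eq:system}
-\Delta u_i+V_i(x)u_i=P_{u_i}(u)\ \text{ in }\Omega,\qquad u_i\in H^1_0(\Omega),\quad u_i\ge0,\quad u_i\not\equiv0,
\end{equation}
$i=1,\dots,k$. The associated energy is
$$
E(u)=\frac12\sum_{i=1}^k\int_\Omega\bigl(|\nabla u_i|^2+V_iu_i^2\bigr)\,dx-\int_\Omega P(u)\,dx .
$$
For $s,\xi\in\R^k$ we write $s\xi=(s_1\xi_1,\dots,s_k\xi_k)$, and we put $\one=(1,\dots,1)$ and $\varphi_u(s)=E(su)$. The \emph{Nehari set} $\cN$ consists of the functions $u$ with nonnegative, nontrivial components and $\nabla\varphi_u(\one)=0$. A \emph{ground state} is a minimizer of $E$ on $\cN$. We call $u$ \emph{radially symmetric with respect to a linear subspace $W$} if $u\circ R=u$ for every $R\in O(N)$ which fixes $W$ pointwise. The smaller $W$ is, the stronger this property.

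Extending the reflection method of Lopes \cite{Lopes}, Mari\c{s} \cite[Theorem 1]{Maris} proved that minimizers of radial integral functionals under $k\le N-2$ integral constraints are radially symmetric with respect to a $k$-dimensional subspace, provided all minimizers are of class $C^1$. In that generality the dimension $k$ is optimal. It drops to $k-1$ for translation invariant problems on $\R^N$, where the subspace is affine \cite[Theorem 2]{Maris}. Tavares and Weth \cite{TW} proved the existence of ground states of \eqref{eq:system} for a large class of competitive systems. For $k=2$ they showed that the components are foliated Schwarz symmetric with respect to antipodal points, so that a line suffices in place of a plane. They asked whether the bound of Mari\c{s} can also be improved when $k\ge3$.

The results we know of in this direction rely on an order structure. This is the case for cooperative systems \cite{Troy,DP} and for systems made of two cooperating groups which compete with each other \cite{ST}. Three mutually competing components have no such structure. Our first two results use no sign condition on the coupling.

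We begin with the unit ball $\Omega=B$, $N\ge3$, and $V_i\equiv0$. In order to include segregated states, we fix a closed set $\Sigma\subset C^+:=[0,\infty)^k$ with $s\xi\in\Sigma$ for all $\xi\in\Sigma$ and $s\in(0,\infty)^k$. We require the elements of $\cN$ to take values in $\Sigma$, and we assume the following.
\begin{itemize}
\item[(A1)] $P(t\xi)=t^pP(\xi)$ for $t>0$ and $\xi\in\Sigma$, where $2<p<\frac{2N}{N-2}$.
\item[(A2)] $P(s\xi)$ and its derivatives with respect to $s$ up to order two exist and are continuous in $(s,\xi)\in(0,\infty)^k\times\Sigma$.
\item[(A3)] For every $u\in\cN$, the matrix $D^2\varphi_u(\one)$ is invertible.
\end{itemize}
For the endpoint $k=N-2$ we also need
\begin{itemize}
\item[(A4)] $\Sigma=C^+$, $P\in C^2(\R^k)$, and every ground state is a solution of \eqref{eq:system} with positive components.
\end{itemize}
Conditions (A2)--(A4) hold under the hypotheses of \cite[Theorem 1.1]{TW}; for (A3) see \cite[Lemma 3.1]{TW}.

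\begin{thm}\label{thm:ball}
Let $\Omega=B$ and $V_i\equiv0$, and suppose that (A1)--(A3) hold.
\begin{itemize}
\item[(i)] If $k\le N-3$, then every local minimizer of $E$ on $\cN$, in the $H^1_0$-topology, is radially symmetric with respect to a $(k-1)$-dimensional subspace.
\item[(ii)] If $k\le N-2$ and (A4) holds, then the same is true of every ground state.
\end{itemize}
\end{thm}

Part (ii) answers the question of \cite{TW} for homogeneous systems in the ball, in the whole range $k\le N-2$ of the theorem of Mari\c{s}. Part (i) applies to the standard system
\begin{equation}\label{eq:model}
-\Delta u_i=\mu_iu_i^{p-1}-\sum_{j\ne i}\beta_{ij}u_i^{p/2-1}u_j^{p/2}
\end{equation}
for all $\mu_i>0$ and $\beta_{ij}=\beta_{ji}\ge0$. It also applies to the optimal partition problem of Conti, Terracini and Verzini \cite{CTV1,CTV2}, which corresponds to infinite competition. There a reflection may delete a component, so the method of \cite{Maris} does not apply directly. An explicit range of constant potentials is treated in Remark~\ref{rem:potentials}.

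Next we prescribe the masses of the components, as in models of Bose--Einstein condensates \cite{CLLL}. Here we allow either of two settings:
\begin{itemize}
\item $\Omega$ is a ball or an annulus, and the $V_i$ are bounded and radial;
\item $\Omega=\R^N$ and $V_i=\omega_i|x|^2$ with $\omega_i>0$ (a harmonic trap).
\end{itemize}
Let $P\in C^2(\R^k)$ be even in each variable with $P(0)=0$, and let $\cH$ be the space of $u\in H^1_0(\Omega;\R^k)$ with $V_iu_i^2\in L^1$ for all $i$. We consider bounded solutions $u\in\cH$ of
\begin{equation}\label{eq:mass}
-\Delta u_i+V_iu_i=P_{u_i}(u)+\nu_iu_i,\qquad u_i\ge0,\qquad\int_\Omega u_i^2\,dx=m_i>0,
\end{equation}
with multipliers $\nu_i\in\R$. Such a solution is \emph{stable} if
$$
Q(\phi):=\int_\Omega\Bigl(\sum_i\bigl(|\nabla\phi_i|^2+(V_i-\nu_i)\phi_i^2\bigr)-D^2P(u)\phi\cdot\phi\Bigr)dx\ge0
$$
for all $\phi\in\cH$ with $\int_\Omega u_i\phi_i\,dx=0$, $i=1,\dots,k$. A \emph{normalized ground state} is a nonnegative minimizer of $E$ among the functions in $\cH$ with masses $m_i$ and $P(u)\in L^1$. When speaking of them we assume
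\begin{itemize}
\item[(M)] every normalized ground state is a bounded stable solution of \eqref{eq:mass}.
\end{itemize}
This is standard if $|D^2P(\xi)|\le C(1+|\xi|^{r-2})$ with $r>2$ Sobolev subcritical. It also holds in every dimension for the repulsive Gross--Pitaevskii interaction $P=-\sum g_{ij}u_i^2u_j^2$, $g_{ij}\ge0$. We define the centres of mass and their span by
$$
b_i=\frac1{m_i}\int_\Omega x\,u_i^2\,dx,\qquad W(u)=\operatorname{span}\{b_1,\dots,b_k\}.
$$

\begin{thm}\label{thm:centres}
Let $u$ be a stable solution of \eqref{eq:mass} with $\dim W(u)\le N-4$, or let $k\le N-2$ and let $u$ be a normalized ground state. Then
$$
\{R\in O(N):\ u\circ R=u\}=\{R\in O(N):\ Rb_i=b_i\text{ for }i=1,\dots,k\}.
$$
In particular, $u$ is radially symmetric with respect to $W(u)$.
\end{thm}

Such a state is thus radial if and only if all centres of mass are at the origin. The first alternative does not restrict the number of components. In a harmonic trap the centres of mass are linearly dependent, and we obtain a sharp result.

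\begin{thm}\label{thm:trap}
Let $\Omega=\R^N$ and $V_i=\omega_i|x|^2$.
\begin{itemize}
\item[(i)] If $k\le N-2$, every normalized ground state is radially symmetric with respect to a $(k-1)$-dimensional subspace. If $k\le N-3$, so is every stable solution of \eqref{eq:mass}.
\item[(ii)] For $2\le k\le N+1$ there are competitive systems of $k$ identical components which have normalized ground states, none of them radially symmetric with respect to a subspace of dimension less than $k-1$.
\end{itemize}
\end{thm}

In the examples of (ii), the centres of mass lie near the vertices of a regular simplex.

Our last result returns to \eqref{eq:system} and covers low dimensions and general radial data. Let
\begin{equation}\label{eq:Pbeta}
P(\xi)=\sum_{i=1}^k\frac{\mu_i}p|\xi_i|^p-\beta H(\xi),\qquad\mu_i,\beta>0,
\end{equation}
with $p>2$ and $(N-2)p<2N$. We assume that $H\in C^2(\R^k)$ is even in each variable and satisfies the following conditions on $C^+$.
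\begin{itemize}
\item[(H1)] $|D^2H(\xi)|\le C(1+|\xi|^{p-2})$.
\item[(H2)] $H_{\xi_i}\ge0$ for all $i$, and $H$ vanishes on the coordinate axes.
\item[(H3)] $H$ is a concave function of $(\xi_1^p,\dots,\xi_k^p)$.
\item[(H4)] $H_{\xi_1\xi_j}\ge0$ for $j\ge2$, and $H_{\xi_1\xi_2}>0$ in the interior of $C^+$.
\end{itemize}
Conditions (H1)--(H3) imply the hypotheses of \cite[Theorem 5.1]{TW}. Hence, if $\inf V_i>-\lambda_1(\Omega)$, ground states exist and are positive solutions.

\begin{thm}\label{thm:weak}
Let $2\le k\le N$, let $\Omega$ be a ball or an annulus, and let $V_i\in L^\infty(\Omega)$ be radial with $\inf V_i>-\lambda_1(\Omega)$. Assume \eqref{eq:Pbeta} and (H1)--(H4). Then there is $\beta_0>0$ such that, for $0<\beta<\beta_0$, every ground state of \eqref{eq:system} is radially symmetric with respect to a $(k-1)$-dimensional subspace.
\end{thm}

For the cubic system with three weakly competing components in $\R^3$ this gives a plane of symmetry, while \cite{Maris} gives no information. We do not claim the bound $k-1$ for strong competition with general radial data, nor for strong competition with $N<k+2$. Its optimality is proved here only in the trap.

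The idea behind Theorems~\ref{thm:ball}--\ref{thm:trap} is to deform $u$ along conformal vector fields of a family of spheres. The deformations multiply the volume element by an affine function, up to third order errors, while the second variations of the Dirichlet integral have nonpositive sum. Thus the constraints only see $k$ first moments. One linear relation among these moments saves one dimension. In the ball the relation is an identity of Kazdan--Warner type \cite{KW}, and in the trap it is the balance of forces. Summing second variations over conformal fields is a classical device, used by Xin \cite{Xin} for stable harmonic maps on spheres. Milman and Neeman \cite{MN} combined such fields with reflection symmetry in the study of isoperimetric clusters. The topological lemma we need is due to Dol'nikov \cite{Dol} and to \v{Z}ivaljevi\'c and Vre\'cica \cite{ZV}.

Section~\ref{sec:prelim} contains the identities for conformal fields and the topological tools. Theorem~\ref{thm:ball} is proved in Section~\ref{sec:ball}, and Theorems~\ref{thm:centres} and \ref{thm:trap}(i) in Section~\ref{sec:mass}. In Section~\ref{sec:special} we turn to special systems and prove Theorems~\ref{thm:trap}(ii) and \ref{thm:weak}.

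\section{Some preliminaries on conformal fields and reflections}\label{sec:prelim}

We identify a vector field $X$ with the operator $X\cdot\nabla$, and we call it \emph{tangential} if it is smooth and $X(x)\cdot x=0$.

Let $Y\subset\R^N$ be a subspace of dimension $n\ge2$, and let $y$ be the orthogonal projection of $x$ onto $Y$. For $a\in Y$ we put
$$
X_a(x)=X_a^Y(x)=|y|^2a-(a\cdot y)\,y .
$$
This field is tangential and linear in $a$, and
\begin{equation}\label{eq:div}
\dv X_a=-(n-1)\,a\cdot x .
\end{equation}
In orthonormal coordinates $y_1,\dots,y_n$ on $Y$, let $J_{lj}=y_l\partial_j-y_j\partial_l$. If $a$ is one of the coordinate directions, then $X_a=\sum_ly_lJ_{la}$. Since $J_{la}$ commutes with $\Delta$, we get
\begin{equation}\label{eq:comm}
[\Delta,X_a]=2\sum_l\partial_lJ_{la}.
\end{equation}
We also set
$$
A(v)=\sum_{l<j}|J_{lj}v|^2=|y|^2|\nabla_Yv|^2-|y\cdot\nabla v|^2 .
$$
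Then $A(v)=0$ a.e.\ if and only if $v$ is radially symmetric with respect to $Y^\perp$. For vector valued functions, all quadratic expressions are summed over the components.

A \emph{frame for $v$} consists of $Y$, a subspace $Z\subset Y$, a finite set $\cA\subset Y$ and an integer $\kappa\ge0$, of one of the following two types.
\begin{itemize}
\item[(I)] $n\ge4$, $\cA$ is an orthonormal basis of $Y$, $Z=Y$, and $\kappa=n-4$.
\item[(II)] $n\ge3$, $\cA=\{a\}$ with $|a|=1$, $Z=Y\cap a^\perp$, and $\kappa=n-3$. Moreover, $v$ is radially symmetric with respect to $Z^\perp$.
\end{itemize}
We write $z$ for the projection of $x$ onto $Z$.

\begin{lemma}\label{lem:pointwise}
Let $v\in H^2_{\rm loc}$. For every frame for $v$ we have, almost everywhere,
$$
\sum_{a\in\cA}|X_av|^2=|z|^2A(v),\qquad
\sum_{a\in\cA}X_av\,[\Delta,X_a]v=\kappa A(v)+\dv\bigl(A(v)z\bigr).
$$
\end{lemma}

\begin{proof}
We may assume that $v$ is scalar, and we write $A=A(v)$.

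For type (I), let $T=|y|^2\nabla_Yv-(y\cdot\nabla v)y$, whose coordinates are $T_a=X_av$. Then $T\cdot y=0$, $T\cdot\nabla_Yv=A$ and $|T|^2=|y|^2A$. By \eqref{eq:comm},
$$
[\Delta,X_a]v=2(n-1)\partial_av+2\,y\cdot\nabla\partial_av-2y_a\Delta_Yv .
$$
Differentiating the formula for $A$ gives $y\cdot\nabla A=2A+2\sum_aT_a\,y\cdot\nabla\partial_av$. Hence
$$
\sum_aT_a[\Delta,X_a]v=(2n-4)A+y\cdot\nabla A=(n-4)A+\dv(Ay).
$$

For type (II), let $\varrho=|z|$ and $\psi=\partial_av-y_a\partial_\varrho v/\varrho$ on $\{z\ne0\}$. For coordinates $l,j$ of $Z$ we have $J_{lj}v=0$ and $J_{ja}v=z_j\psi$. Therefore $A=\varrho^2\psi^2$, $X_av=\varrho^2\psi$ and $[\Delta,X_a]v=2\dv(\psi z)$. Since $\dim Z=n-1$,
$$
X_av\,[\Delta,X_a]v=2(n-1)A+\varrho^2z\cdot\nabla\psi^2=(n-3)A+\dv(Az).\qedhere
$$
\end{proof}

In Theorem~\ref{thm:ball} we cannot linearize the equation, so we work with inner variations. For a tangential field $X$ on $\overline B$, let $\Phi_X$ be the time-one flow of
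$$
X+\tfrac12(\dv X)X .
$$
The quadratic correction is chosen to cancel the second variation of the volume element.

\begin{lemma}\label{lem:inner}
Let $X$ vary in a finite dimensional space of tangential fields.
\begin{itemize}
\item[(i)] For $G\in L^1(B)$ we have $\int_BG\circ\Phi_X\,dx=\int_BG\,j_X\,dx$. Here $j_X(x)$ is smooth in $(X,x)$, and $j_X=1-\dv X+O(\|X\|^3)$.
\item[(ii)] For $v\in H^1_0(B)$, the function $X\mapsto\frac12\int_B|\nabla(v\circ\Phi_X)|^2dx$ is smooth. Denote its first and second derivatives at $0$ by $\ell_v$ and $\cB_v$. For every frame for $v$,
\begin{align}
\sum_{a\in\cA}\cB_v(X_a,X_a)&=-\kappa\int_BA(v)\,dx,\label{eq:B1}\\
\sum_{a\in\cA}\cB_v(X_a,|z|^2X_a)&=(2-\kappa)\int_B|z|^2A(v)\,dx.\label{eq:B2}
\end{align}
\end{itemize}
\end{lemma}

\begin{proof}
By a change of variables, (i) holds with $j_X=\det D\Phi_X^{-1}$, and
$$
\int_B|\nabla(v\circ\Phi_X)|^2dx=\int_BM_X\nabla v\cdot\nabla v\,dx
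$$
with a matrix $M_X(x)$ which is smooth in $(X,x)$. This proves the smoothness statements. It also shows that $\ell_v$ and $\cB_v$ depend continuously on $v\in H^1_0(B)$.

For $v\in C_c^\infty(B)$ we have
\begin{equation}\label{eq:taylor}
v\circ\Phi_X=v+Xv+\tfrac12\dv\bigl((Xv)X\bigr)+O(\|X\|^3).
\end{equation}
Integrating \eqref{eq:taylor} identifies the Taylor expansion of $j_X$.

It suffices to prove \eqref{eq:B1} and \eqref{eq:B2} for $v\in C_c^\infty(B)$. Indeed, for type (II) the approximating functions can be averaged over $O(Z)$. By \eqref{eq:taylor},
$$
\cB_v(X,X)=\int_B\Bigl(|\nabla Xv|^2-\Delta v\,\dv\bigl((Xv)X\bigr)\Bigr)dx=-\int_BXv\,[\Delta,X]v\,dx .
$$
For smooth $\chi$ we have $[\Delta,\chi X]v=\chi[\Delta,X]v+2\nabla\chi\cdot\nabla Xv+(\Delta\chi)Xv$. Integrating by parts and using Lemma~\ref{lem:pointwise}, we find
\begin{align*}
\sum_a\cB_v(\chi X_a,\chi X_a)&=\sum_a\int_B\bigl(|\nabla\chi|^2|X_av|^2-\chi^2X_av\,[\Delta,X_a]v\bigr)dx\\
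&=\int_B\bigl(|z|^2|\nabla\chi|^2+z\cdot\nabla\chi^2-\kappa\chi^2\bigr)A(v)\,dx .
\end{align*}
Now take $\chi=1+t|z|^2$ and compare the coefficients of $t^0$ and $t^1$.
\end{proof}

The next lemma is the topological fact behind the centre transversal theorem \cite{Dol,ZV}.

\begin{lemma}\label{lem:grassmann}
Let $0\le d<N$, and let $\sigma_1,\dots,\sigma_d$ be continuous maps assigning to each $(N-d)$-dimensional subspace $Y\subset\R^N$ a vector $\sigma_i(Y)\in Y$. Then $\sigma_1(Y)=\dots=\sigma_d(Y)=0$ for some $Y$.
\end{lemma}

\begin{proof}
The $\sigma_i$ form a section of the sum of $d$ copies of the tautological bundle. Its rank $d(N-d)$ equals the dimension of the Grassmannian. The section given by the projections of $e_1,\dots,e_d$ onto $Y$ has exactly one zero, which is transversal. Hence the mod $2$ Euler number is $1$, and every continuous section has a zero.
\end{proof}

Finally we recall the reflection argument of \cite{Lopes,Maris}, in the form we need. For a unit vector $e$, let $\sigma_e$ be the reflection in $e^\perp$ and $\Omega(e)=\{x\in\Omega:x\cdot e>0\}$.

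\begin{lemma}\label{lem:reflection}
Let $d<N$, and let $G\in L^1(\Omega;\R^d)$ be invariant under all orthogonal maps which leave $u$ invariant. Put $\theta(e)=\int_\Omega\sign(x\cdot e)\,G\,dx$. If $\theta(e)=0$ implies $u\circ\sigma_e=u$, then $u$ is radially symmetric with respect to a $d$-dimensional subspace.
\end{lemma}

\begin{proof}
The map $\theta$ is odd and continuous. Repeated use of the Borsuk--Ulam theorem gives $N-d$ orthonormal zeros of $\theta$. Let $Z$ be their span and $R$ the product of the corresponding reflections. Then $u\circ R=u$, and $R=-\mathrm{Id}$ on $Z$. For a unit vector $e\in Z$ we get $\theta(e)=\theta(Re)=-\theta(e)$, and so $u\circ\sigma_e=u$. These reflections generate $O(Z)$.
\end{proof}

\begin{lemma}\label{lem:maris}
Let $k<N$. Let $u$ be a ground state under (A1) and (A4), or a normalized ground state under (M). Then $u$ is radially symmetric with respect to a $k$-dimensional subspace.
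\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:reflection} with $G_i=|\nabla u_i|^2+V_iu_i^2-P_{u_i}(u)u_i$ in the first case and $G_i=u_i^2$ in the second. Suppose that $\theta(e)=0$. The even extensions of $u|_{\Omega(e)}$ and $u|_{\Omega(-e)}$ then satisfy the constraints. In the first case their components are nontrivial because $u_i>0$. Their energies have mean $E(u)$, so both are minimizers, and hence bounded solutions. In the second case they have the same multipliers as $u$, since they agree with $u$ on a half of $\Omega$ where no component vanishes identically.

The difference $w$ between $u$ and the first extension satisfies $|\Delta w|\le C|w|$ locally and vanishes on $\Omega(e)$. By unique continuation, $w=0$.
\end{proof}

\section{Symmetry of local minimizers in the ball}\label{sec:ball}

Throughout this section we assume (A1)--(A3). We fix a local minimizer $u$ of $E$ on $\cN$ and put $M=D^2\varphi_u(\one)$. By (A1) and (A2), $P(s\xi)$ and its first two derivatives in $s$ are bounded by $C|\xi|^p$, locally uniformly in $s$.

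\begin{lemma}\label{lem:reduction}
Let $\tau\mapsto u^\tau$ be a continuous map from a neighbourhood of $0$ in a finite dimensional space into the $\Sigma$-valued functions in $H^1_0(B;\R^k)$, with $u^0=u$. Suppose that $\Psi(s,\tau)=E(su^\tau)$ is of class $C^2$. Then, at $(\one,0)$,
$$
\Psi_\tau=0\qquad\text{and}\qquad\cR:=\Psi_{\tau\tau}-\Psi_{\tau s}M^{-1}\Psi_{s\tau}\ge0 .
$$
\end{lemma}

\begin{proof}
By (A3) and the implicit function theorem, there is a $C^1$ map $s(\tau)$ with $s(0)=\one$ and $\Psi_s(s(\tau),\tau)=0$. This means that $s(\tau)u^\tau\in\cN$. Hence $\tau\mapsto\Psi(s(\tau),\tau)$ has a local minimum at $0$. Its gradient is $\Psi_\tau(s(\tau),\tau)$, and its Hessian at $0$ is $\cR$.
\end{proof}

\begin{lemma}\label{lem:KW}
We have $\int_Bx\,P(u)\,dx=0$.
\end{lemma}

\begin{proof}
For $b\in B$, consider the M\"obius map of $B$
$$
T_b(x)=\frac{(1-|b|^2)(x-b)-|x-b|^2b}{1-2b\cdot x+|b|^2|x|^2}.
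$$
Its inverse is $T_{-b}$, and its conformal factor is
$$
\rho_b(x)=\frac{1-|b|^2}{1-2b\cdot x+|b|^2|x|^2}.
$$
The transformation $u^b=\rho_b^{(N-2)/2}\,u\circ T_b$ preserves the Dirichlet integral of each component. By (A1) and a change of variables,
$$
\int_BP(su^b)\,dx=\int_B\rho_{-b}^{\,c}\,P(su)\,dx,\qquad c:=N-\frac{(N-2)p}2>0 .
$$
Since $\rho_{-b}=1-2b\cdot x+O(|b|^2)$, the claim follows from $\Psi_\tau=0$ in Lemma~\ref{lem:reduction}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
\emph{Step 1: the second variation.} Let $\cX$ be any finite dimensional space of tangential fields. By Lemma~\ref{lem:inner}, the function
$$
\Psi(s,X)=E\bigl(s\,(u\circ\Phi_X)\bigr)=\frac12\sum_is_i^2\int_B|\nabla(u_i\circ\Phi_X)|^2dx-\int_BP(su)\,j_X\,dx
$$
is of class $C^2$ on $(0,\infty)^k\times\cX$. Moreover
\begin{equation}\label{eq:first}
\Psi_X(s,0)X=\sum_is_i^2\,\ell_{u_i}(X)+\int_BP(su)\dv X\,dx .
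\end{equation}
As $j_X$ has no quadratic term, $\Psi_{XX}(\one,0)=\cB_u:=\sum_i\cB_{u_i}$.

Let $\Gamma(X)\in\R^k$ be the gradient of \eqref{eq:first} with respect to $s$ at $s=\one$. It is linear in $X$ and continuous for the $C^1$-norm. By Lemma~\ref{lem:reduction}, the expression \eqref{eq:first} vanishes at $s=\one$, and the form
\begin{equation}\label{eq:R}
\cR(X,X')=\cB_u(X,X')-\Gamma(X)\cdot M^{-1}\Gamma(X')
\end{equation}
is positive semidefinite. Since $\cX$ is arbitrary, both facts hold for all tangential fields.

\emph{Step 2: one constraint is redundant.} We differentiate \eqref{eq:first} along $s=t\one$ at $t=1$. By (A1) and the vanishing of \eqref{eq:first} at $s=\one$,
\begin{equation}\label{eq:sum}
\sum_i\Gamma_i(X)=2\sum_i\ell_{u_i}(X)+p\int_BP(u)\dv X\,dx=(p-2)\int_BP(u)\dv X\,dx .
\end{equation}
Now \eqref{eq:div} and Lemma~\ref{lem:KW} give
\begin{equation}\label{eq:redundant}
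\sum_i\Gamma_i(X_a^Y)=0\qquad\text{for every subspace $Y$ and every $a\in Y$.}
\end{equation}

\emph{Step 3: choice of a frame.} We claim that there is a frame for $u$ with
\begin{equation}\label{eq:goodframe}
\dim Y=N-k+1\qquad\text{and}\qquad\Gamma(X_a)=0\ \text{ for all }a\in\cA .
\end{equation}
By \eqref{eq:redundant}, only $\Gamma_1,\dots,\Gamma_{k-1}$ need to be considered.

In case (i), for each $Y$ of dimension $N-k+1$, write $\Gamma_i(X_a^Y)=\sigma_i(Y)\cdot a$ with $\sigma_i(Y)\in Y$. Lemma~\ref{lem:grassmann} yields $Y$ with $\sigma_1(Y)=\dots=\sigma_{k-1}(Y)=0$. As $\dim Y\ge4$, this gives a frame of type (I).

In case (ii), Lemma~\ref{lem:maris} gives a $k$-dimensional subspace $W_0$ with respect to which $u$ is radially symmetric. Let $Z=W_0^\perp$. For a unit vector $a\in W_0$ and $Y=\R a\oplus Z$, we have
$$
X_a^Y=|z|^2a-(a\cdot x)z .
$$
The right hand side is linear in $a\in W_0$, so the $k-1$ equations $\Gamma_i(X_a^Y)=0$ have a solution of unit length. As $\dim Y\ge3$, this gives a frame of type (II).

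\emph{Step 4: conclusion.} By \eqref{eq:R}, \eqref{eq:goodframe} and \eqref{eq:B1},
$$
0\le\sum_{a\in\cA}\cR(X_a,X_a)=-\kappa\int_BA(u)\,dx .
$$
If $\kappa>0$, then $A(u)=0$. If $\kappa=0$, then $\cR(X_a,X_a)=0$ for every $a\in\cA$. Since $\cR$ is semidefinite, $\cR(X_a,\cdot)=0$. Using \eqref{eq:goodframe} and \eqref{eq:B2}, we obtain
$$
0=\sum_{a\in\cA}\cR(X_a,|z|^2X_a)=2\int_B|z|^2A(u)\,dx ,
$$
and again $A(u)=0$. Thus $u$ is radially symmetric with respect to $Y^\perp$, which has dimension $k-1$.
\end{proof}

\begin{rem}\label{rem:potentials}
Let $\kappa=N-k-3$ in case (i) and $\kappa=N-k-2$ in case (ii), and let $c$ be as in the proof of Lemma~\ref{lem:KW}. Then Theorem~\ref{thm:ball} remains true for constant potentials $V_i>-\lambda_1(B)$ such that
\begin{equation}\label{eq:range}
4(p-2)V_i^2<\kappa\,c^2\,\bigl(\lambda_1(B)+V_i\bigr),\qquad i=1,\dots,k .
\end{equation}
Here (A3) and (A4) refer to the functional with these potentials.

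To see this, note that the new terms in $E$ are quadratic in $s$ and contribute nothing to $\Psi_{XX}$. Hence \eqref{eq:R} and the equality of the outer terms in \eqref{eq:sum} persist. Lemma~\ref{lem:KW} becomes $c\int_BxP(u)\,dx=\sum_iV_i\int_Bx\,u_i^2\,dx$, and therefore
$$
\one\cdot\Gamma(X_a)=-\frac{2(p-2)}c\sum_iV_i\int_Bu_i\,X_au_i\,dx .
$$
In Step 3 we now impose the $k-1$ linear conditions $\Gamma(X_a)\in\R\,M\one$. Put $\|u\|^2=\sum_i\int_B(|\nabla u_i|^2+V_iu_i^2)\,dx$. Then $\one\cdot M\one=-(p-2)\|u\|^2$, so that
$$
\cR(X_a,X_a)=\cB_u(X_a,X_a)+\frac{(\one\cdot\Gamma(X_a))^2}{(p-2)\|u\|^2}.
$$
By the Cauchy--Schwarz inequality and $\sum_a|X_au|^2\le A(u)$ in $B$,
$$
0\le\sum_a\cR(X_a,X_a)\le\Bigl(\frac{4(p-2)}{c^2}\max_i\frac{V_i^2}{\lambda_1(B)+V_i}-\kappa\Bigr)\int_BA(u)\,dx .
$$
Now \eqref{eq:range} gives $A(u)=0$.
\end{rem}

\section{The symmetry group under mass constraints}\label{sec:mass}

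Let $u\in\cH$ be a bounded solution of \eqref{eq:mass}. If $\Omega$ is bounded, then $u\in W^{2,q}(\Omega)$ for every $q<\infty$. If $\Omega=\R^N$, each $u_i$ solves a linear equation whose potential is $\omega_i|x|^2$ plus a bounded function. By the standard decay estimates, $u$, $\nabla u$ and $D^2u$ then belong to $L^2$ with any polynomial weight. In both cases $J_{lj}u$ and $X_au$ belong to $\cH$, because these fields are tangential. All integrations by parts below are therefore justified.

\begin{lemma}\label{lem:mass}
Let $u$ be stable, and suppose that there is a frame for $u$ with $\cA\subset W(u)^\perp$. Then $u$ is radially symmetric with respect to $Y^\perp$.
\end{lemma}

\begin{proof}
Let $\cL$ be the operator associated with $Q$, and let $a\in\cA$. We apply $X_a$ to \eqref{eq:mass}. Since $V_i$ is radial and $X_a$ is tangential, $X_a(V_iu_i)=V_iX_au_i$ in the sense of distributions. Hence
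\begin{equation}\label{eq:linearized}
\cL(X_au)=-[\Delta,X_a]u .
\end{equation}
By \eqref{eq:div},
$$
\int_\Omega u_i\,X_au_i\,dx=\frac{n-1}2\,m_i\,a\cdot b_i=0 .
$$
Thus $X_au$ is admissible in the stability inequality. By \eqref{eq:linearized} and Lemma~\ref{lem:pointwise},
$$
0\le\sum_{a\in\cA}Q(X_au)=-\kappa\int_\Omega A(u)\,dx .
$$
This settles the case $\kappa>0$.

Let $\kappa=0$. Then each $X_au$ minimizes $Q$ on the space of admissible functions. By \eqref{eq:linearized}, there are constants $t_{a,i}$ with
$$
[\Delta,X_a]u_i=t_{a,i}\,u_i .
$$
The left hand side has integral zero by \eqref{eq:comm}, while $\int_\Omega u_i\,dx>0$. Hence $t_{a,i}=0$, and Lemma~\ref{lem:pointwise} gives $\dv(A(u)z)=0$. Multiplying by $|z|^2$ and integrating, we find $\int_\Omega|z|^2A(u)\,dx=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:centres}]
An orthogonal map which leaves $u$ invariant fixes every $b_i$. It remains to show that $u$ is radially symmetric with respect to $W=W(u)$.

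If $\dim W\le N-4$, we apply Lemma~\ref{lem:mass} to a frame of type (I) with $Y=W^\perp$.

Now let $u$ be a normalized ground state and $k\le N-2$. Choose a subspace $W_0$ of least dimension with respect to which $u$ is radially symmetric. By Lemma~\ref{lem:maris}, $\dim W_0\le N-2$, and by the first observation $W\subset W_0$. Suppose that there is a unit vector $a\in W_0\cap W^\perp$. Then $Y=\R a\oplus W_0^\perp$ and $\cA=\{a\}$ define a frame of type (II). By Lemma~\ref{lem:mass}, $u$ is radially symmetric with respect to $W_0\cap a^\perp$, contrary to the choice of $W_0$. Hence $W_0=W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trap}(i)]
We multiply the $i$-th equation in \eqref{eq:mass} by $\partial_ju_i$, integrate over $\R^N$ and sum over $i$. All terms are integrals of derivatives, except for those containing $V_i$. We obtain
$$
\sum_{i=1}^k\omega_im_i\,b_i=0 .
$$
Thus $\dim W(u)\le k-1$, and Theorem~\ref{thm:centres} applies in both cases.
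\end{proof}

\section{Some special system classes}\label{sec:special}

\subsection{Examples}
Let
$$
P(\xi)=\sum_i\frac{\mu_i}p\xi_i^p-\sum_{i<j}\gamma_{ij}\,\xi_i^{q_{ij}}\xi_j^{q_{ji}},\qquad\mu_i>0,\quad\gamma_{ij}\ge0,\quad q_{ij}>1,\quad q_{ij}+q_{ji}=p ,
$$
with $2<p<\frac{2N}{N-2}$. This class contains \eqref{eq:model}; see \cite{CS} for its variational theory. Conditions (A1) and (A2) are clear. In the variables $\tau_i=s_i^p$, the function $\varphi_u$ is the sum of three parts: positive multiples of $\tau_i^{2/p}$, a linear function, and nonnegative multiples of weighted geometric means of $\tau_i$ and $\tau_j$. Its Hessian in $\tau$ is therefore negative definite. At a critical point the same holds in the variables $s$, which gives (A3).

This argument works for every $\Sigma$. If $\Sigma$ is the union of the nonnegative coordinate half-axes, the components have disjoint supports, and minimizing $E$ on $\cN$ is the optimal partition problem of \cite{CTV1,CTV2}.

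A coupling of class $C^2$ for every $p>2$ is given by
\begin{equation}\label{eq:h}
H(\xi)=\sum_{i<j}h(\xi_i,\xi_j),\qquad h(\xi,\eta)=\frac{|\xi|^p|\eta|^p}{|\xi|^p+|\eta|^p},\qquad h(0,0)=0 .
\end{equation}
It is homogeneous of degree $p$, and $h_{\xi\eta}>0$ for $\xi,\eta>0$. Since the harmonic mean is concave, $H$ satisfies (H1)--(H4). The resulting function \eqref{eq:Pbeta} satisfies (A1)--(A4) for every $\beta>0$. Conditions (H1)--(H4) also hold for the couplings $\sum_{i<j}\beta_{ij}|\xi_i|^{q_i}|\xi_j|^{q_j}$ of \cite{TW}, where $\beta_{ij}\ge0$, $q_i\ge2$ and $q_i+q_j\le p$, provided $\beta_{12}>0$.

\subsection{Simplex configurations in a trap}

\begin{proof}[Proof of Theorem~\ref{thm:trap}(ii)]
Fix $2<p<2+4/N$. Let $U$ be the positive radial solution of $-\Delta U+U=U^{p-1}$ in $H^1(\R^N)$, and put $m=\int U^2$. By \cite{CL,Kwong}, the nonnegative minimizers of
$$
I(v)=\int_{\R^N}\Bigl(\frac12|\nabla v|^2-\frac1p|v|^p\Bigr)dx
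$$
under the constraint $\int v^2=m$ are exactly the translates of $U$. With $H$ as in \eqref{eq:h}, we take $m_i=m$ and
$$
E_\ep(u)=\sum_iI(u_i)+\ep K(u),\qquad K(u)=\int_{\R^N}\Bigl(\frac12|x|^2|u|^2+\gamma H(u)\Bigr)dx .
$$
Thus $V_i=\ep|x|^2$, the components are identical and compete, and (M) holds. Normalized ground states exist by the Gagliardo--Nirenberg inequality and the compact embedding of $\cH$ in $L^2\cap L^p$.

We first choose $\gamma>0$. Define $F$ by $F(|a|^2)=\int h(U,U(\cdot-a))\,dx$. It is continuous and positive, and it tends to $0$ at infinity. The function
$$
t\mapsto\min_{\sigma\ge0}\,\bigl(t\sigma+F(\sigma)\bigr),\qquad t>0,
$$
is concave and tends to $0<F(0)$ as $t\to0$. Choose a small $t$ at which it is differentiable. The minimum is then attained at a unique point $\sigma_*$, namely the derivative, and $\sigma_*>0$. We set $\gamma=m/(2kt)$.

For $a_1,\dots,a_k\in\R^N$ with mean $\bar a$, let $\cF(a)=K(U(\cdot-a_1),\dots,U(\cdot-a_k))$. Since $\sum_i|a_i|^2=k|\bar a|^2+\frac1k\sum_{i<j}|a_i-a_j|^2$, we have
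$$
\cF(a)=\text{const}+\frac{km}2|\bar a|^2+\gamma\sum_{i<j}\bigl(t|a_i-a_j|^2+F(|a_i-a_j|^2)\bigr).
$$
As $k\le N+1$, the minimizers of $\cF$ are exactly the vertex sets of the regular simplices with centre $0$ and edge length $\sqrt{\sigma_*}$.

Let $u^\ep$ be normalized ground states, with $\ep\to0$. Then
$$
kI(U)+\ep K(u^\ep)\le E_\ep(u^\ep)\le kI(U)+\ep\min\cF .
$$
Hence $K(u^\ep)\le\min\cF$ and $I(u_i^\ep)\to I(U)$ for each $i$. It follows that $u^\ep$ is bounded in $H^1$ and in $L^2(|x|^2dx)$. Along a subsequence, $u_i^\ep$ converges in $L^2\cap L^p$ to a minimizer of $I$, say $U(\cdot-a_i)$. By Fatou's lemma, $a$ minimizes $\cF$. The bound on the second moments shows that the centre of mass of $u_i^\ep$ tends to $a_i$.

Consequently, for small $\ep$ the centres of mass of every normalized ground state $u$ are close to the vertices of a regular simplex, and $\dim W(u)\ge k-1$. Any subspace with respect to which $u$ is radially symmetric contains $W(u)$.
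\end{proof}

\subsection{Weak competition}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
We apply Lemma~\ref{lem:reflection} with $d=k-1$ and $G=(u_2,\dots,u_k)$. It suffices to show that, for small $\beta$, every ground state $u$ and every unit vector $e$ satisfy
\begin{equation}\label{eq:claim}
\int_{\Omega(e)}(u_j-u_j\circ\sigma_e)\,dx=0\ \text{ for }j=2,\dots,k\quad\Longrightarrow\quad u=u\circ\sigma_e .
\end{equation}
Suppose that this fails for ground states $u^n$ with $\beta_n\to0$. After rotating them, we may assume that $e$ is fixed, and we write $\sigma=\sigma_e$. We pass to subsequences without further mention.

\emph{Step 1: the limit.} Let $c_i$ be the ground state energy of
\begin{equation}\label{eq:scalar}
-\Delta v+V_iv=\mu_iv^{p-1},\qquad v\in H^1_0(\Omega).
\end{equation}
By the implicit function theorem, a $k$-tuple of scalar ground states can be rescaled into $\cN$ by factors which tend to $1$ as $\beta\to0$. Hence $\limsup E(u^n)\le\sum_ic_i$.

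By (H3), we have $\xi\cdot\nabla H\le pH$. On $\cN$ this gives
$$
E(u)\ge\Bigl(\frac12-\frac1p\Bigr)\sum_i\int_\Omega(|\nabla u_i|^2+V_iu_i^2)\,dx ,
$$
so $(u^n)$ is bounded in $H^1_0$. By (H2), each $u_i^n$ is a subsolution of \eqref{eq:scalar}. It is therefore bounded away from $0$ in $L^p$ and, by subcriticality, bounded in $L^\infty$. Elliptic estimates yield $u^n\to v$ in $C^1(\overline\Omega)$, where each $v_i$ is a positive solution of \eqref{eq:scalar}. By the energy bound, each $v_i$ is a ground state of \eqref{eq:scalar}.

\emph{Step 2: the limit operators.} On $\Omega(e)$, with Dirichlet conditions, consider
$$
D_i=-\Delta+V_i-(p-1)\mu_i\int_0^1\bigl(tv_i+(1-t)v_i\circ\sigma\bigr)^{p-2}dt .
$$
We claim that $\lambda_1(D_i)\ge0$. If $v_i=v_i\circ\sigma$, this is the second order minimality condition for $v_i$, tested with functions that are odd under $\sigma$. Otherwise, consider the polarization of $v_i$, which equals $\max\{v_i,v_i\circ\sigma\}$ on $\Omega(e)$ and $\min\{v_i,v_i\circ\sigma\}$ on $\Omega(-e)$. It has the same norms as $v_i$, so it is also a ground state and solves \eqref{eq:scalar}. Therefore $|v_i-v_i\circ\sigma|$ is a nontrivial nonnegative solution of $D_iw=0$, and $\lambda_1(D_i)=0$.

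We deduce the following for $w\in H^1_0(\Omega(e))$ and $f\in L^2(\Omega(e))$:
\begin{equation}\label{eq:fact}
D_iw=f,\quad f\text{ does not change sign},\quad\int_{\Omega(e)}w\,dx=0\quad\Longrightarrow\quad w=f=0 .
\end{equation}
If $\lambda_1(D_i)>0$, this follows from the maximum principle. If $\lambda_1(D_i)=0$, testing with the positive first eigenfunction gives $f=0$. Then $w$ is a multiple of that eigenfunction, and so $w=0$.

\emph{Step 3: the contradiction.} Let $w^n$ be the function $u^n-u^n\circ\sigma$, normalized in $L^2(\Omega(e);\R^k)$. It solves
\begin{equation}\label{eq:odd}
D_i^nw_i^n=-\beta_n\sum_jh_{ij}^nw_j^n,\qquad h_{ij}^n=\int_0^1H_{\xi_i\xi_j}\bigl(tu^n+(1-t)u^n\circ\sigma\bigr)\,dt ,
\end{equation}
where $D_i^n$ is defined like $D_i$, with $u_i^n$ in place of $v_i$. The coefficients converge uniformly. By (H4), their limits satisfy $h_{j1}\ge0$ for $j\ge2$ and $h_{21}>0$ in $\Omega(e)$.

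The sequence $(w^n)$ is bounded in $H^1_0$, so it converges in $L^2$ to some $w\ne0$ with $D_iw_i=0$ for all $i$. By the hypothesis in \eqref{eq:claim} and by \eqref{eq:fact}, $w_j=0$ for $j\ge2$. Hence $w_1$ is a first eigenfunction of $D_1$ and has a strict sign.

Now put $\delta_n=\beta_n+\sum_{j\ge2}\|w_j^n\|_{L^2}$. By \eqref{eq:odd}, the functions $w_j^n/\delta_n$, $j\ge2$, are bounded in $H^1_0$. Thus $w_j^n/\delta_n\to\tilde w_j$ in $L^2$ and $\beta_n/\delta_n\to\vartheta$, where
$$
\vartheta+\sum_{j\ge2}\|\tilde w_j\|_{L^2}=1,\qquad D_j\tilde w_j=-\vartheta\,h_{j1}w_1,\qquad\int_{\Omega(e)}\tilde w_j\,dx=0 .
$$
By \eqref{eq:fact}, all $\tilde w_j$ vanish and $\vartheta h_{21}w_1=0$. Hence $\vartheta=0$, which contradicts the first identity. This proves \eqref{eq:claim}.
\end{proof}

\end{document}
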